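\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}_L^d}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cS}{\mathrm{c}_{\mathrm{S}}}
\newcommand{\phis}{\varphi^\star}
\newcommand{\psis}{\psi^\star}

\title{Explicit convergence bounds for Sinkhorn iterates and their gradients: a maximum principle approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
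\maketitle

\begin{abstract}
Entropic optimal transport is usually solved with the Sinkhorn algorithm. On the $d$-dimensional torus, with a Langevin diffusion as reference process, Greco, Noble, Conforti and Durmus showed that the Sinkhorn iterates and their gradients converge uniformly and exponentially fast, with explicit constants. Their argument combines stochastic optimal control with a coupling by reflection. We give a proof that fits on about one page. It consists of a single two-point maximum principle, which we prove by elementary calculus and apply twice. No control problem, coupling, Hilbert metric or heat kernel bound is needed. The constants have a closed form, and the prefactor is of order $1/T$, rather than exponential in $1/T$, when the regularization parameter $T$ is small.
\end{abstract}

\noindent\textbf{Keywords:} optimal transport, Sinkhorn algorithm, Schr\"odinger bridge, maximum principle

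\section{Introduction}\label{sec:intro}

Adding an entropy penalty to the optimal transport problem makes it tractable in many applications \citep{cuturi}. The penalized problem is a static Schr\"odinger problem \citep{leonard}: among the couplings of two probability measures $\mu$ and $\nu$, one looks for the closest in relative entropy to a reference measure. Its solution is described by two functions $\phis$ and $\psis$, the Schr\"odinger potentials, which the Sinkhorn algorithm \citep{sinkhorn} approximates by fitting the two marginals in turn. The gradients of the potentials serve as proxies for optimal transport maps, so one wants error bounds for the gradients of the iterates as well as for their values.

\citet{gncd} obtained such bounds on the torus. They write a Sinkhorn step as the solution of a Hamilton--Jacobi--Bellman (HJB) equation and identify this solution with the value function of a control problem. They then estimate its Lipschitz norm by coupling two controlled diffusions. Because the flat distance is singular on the cut locus, the coupling is built and analysed for an auxiliary sine-distance.

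\paragraph{Contributions.}
We prove their theorem, under the same assumption, directly from the HJB equation. We look at a point where the difference of two solutions violates a given modulus of continuity by the largest amount. The first and second derivative tests show that there is no such point. This one estimate gives both the a priori bound on the potentials and the contraction of the algorithm. The method of doubling the variables is classical, and Section~\ref{sec:literature} says what we borrow and from whom.

\paragraph{Outline of the work.}
Section~\ref{sec:setting} contains the setting and the theorem, and Section~\ref{sec:rates} examines the constants. Earlier work is discussed in Section~\ref{sec:literature}. The whole proof is in Section~\ref{sec:proof}. Appendix~\ref{app:rate}, which the proof does not use, explains why our formula for the rate has to differ from the original one.

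\paragraph{Notation.}
Functions on $\torus=\R^d/L\Z^d$ are identified with $L\Z^d$-periodic functions on $\R^d$. The flat distance is $\dist(x,y)=\min_{p\in L\Z^d}|x-y-p|$, and
\[
R=L\sqrt d/2
\]
is the diameter of the torus. We write $\|w\|_\Lip=\sup|w(x)-w(y)|/\dist(x,y)$, the supremum being over distinct points of $\torus$. For $w\in\mathcal C^1(\torus)$ this equals $\|\nabla w\|_\infty$.

\section{Theoretical framework and main result}\label{sec:setting}

\paragraph{Setting and Sinkhorn iterates.}
Fix $T>0$ and a potential $V:\torus\to\R$. Let $(\rmP_t)_{t\ge0}$ be the semigroup of the diffusion $\dd X_t=-\nabla V(X_t)\,\dd t+\dd W_t$, where $W$ is a Brownian motion, and let $\mm(\dd x)=\rme^{-2V(x)}\dd x$ be its reversible measure.

\begin{assumption}\label{ass}
The potential $V$ belongs to $\mathcal C^2(\torus)$, and the probability measures $\mu,\nu$ have the form $\mu=\rme^{-U_\mu}\mm$ and $\nu=\rme^{-U_\nu}\mm$ with $U_\mu,U_\nu\in\mathcal C^1(\torus)$.
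\end{assumption}

As in \citet{gncd}, the Schr\"odinger potentials are a pair of continuous functions solving
\begin{equation}\label{eq:system}
\phis=U_\mu+\log\rmP_T\rme^{-\psis},\qquad \psis=U_\nu+\log\rmP_T\rme^{-\phis};
\end{equation}
see \citet{leonard} and \citet{nutz} for their existence. The choice of the free additive constant will not matter. Starting from $\psi^0=0$, or from any $\psi^0\in\mathcal C^1(\torus)$, the Sinkhorn iterates are
\begin{equation}\label{eq:sinkhorn}
\varphi^{n+1}=U_\mu+\log\rmP_T\rme^{-\psi^n},\qquad \psi^{n+1}=U_\nu+\log\rmP_T\rme^{-\varphi^{n+1}},
\end{equation}
and their normalized versions are
\[
\varphi^{\diamond n}=\varphi^n-\int(\varphi^n-\phis)\,\dd\mu,\qquad
\psi^{\diamond n}=\psi^n-\int(\psi^n-\psis)\,\dd\nu .
\]

The only property of the semigroup that we use is the backward Kolmogorov equation \citep[Chapter 6]{friedman}. Since $\nabla V$ is bounded and Lipschitz, for every continuous periodic $f$ the function $v(t,x)=\rmP_tf(x)$ is continuous on $[0,\infty)\times\R^d$, is of class $\mathcal C^{1,2}$ for $t>0$, and satisfies
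\begin{equation}\label{eq:kolmogorov}
\partial_tv=\tfrac12\Delta v-\nabla V\cdot\nabla v .
\end{equation}
In particular, the potentials and all the iterates belong to $\mathcal C^1(\torus)$.

The data enter our constants through $A=\|\nabla V\|_\infty$ and $K=\|U_\mu\|_\Lip\vee\|U_\nu\|_\Lip$. Set
\begin{equation}\label{eq:constants}
c_B=2+BR,\qquad \lambda_B=\frac{2\,\rme^{-1-BR}}{R^2}\quad(B\ge0),\qquad
\bar B=A+\frac{c_AK}{1-\rme^{-\lambda_AT}} .
\end{equation}

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, and put $\gamma=\exp(-\lambda_{\bar B}T)\in(0,1)$ and $\cS=c_{\bar B}$. Then
\begin{equation}\label{eq:values}
\begin{aligned}
\|\varphi^{\diamond n}-\phis\|_\infty&\le R\,\cS\,\gamma^{2n-1}\,\|\psi^0-\psis\|_\Lip,\\
\|\psi^{\diamond n}-\psis\|_\infty&\le R\,\cS\,\gamma^{2n}\,\|\psi^0-\psis\|_\Lip,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:gradients}
\begin{aligned}
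\|\nabla\varphi^{\diamond n}-\nabla\phis\|_\infty&\le \cS\,\gamma^{2n-1}\,\|\psi^0-\psis\|_\Lip,\\
\|\nabla\psi^{\diamond n}-\nabla\psis\|_\infty&\le \cS\,\gamma^{2n}\,\|\psi^0-\psis\|_\Lip,
\end{aligned}
\end{equation}
where $n\ge1$ for $\varphi^{\diamond n}$ and $n\ge0$ for $\psi^{\diamond n}$.
\end{theorem}

The main theorem of \citet{gncd} asserts these four bounds for some explicitly computable $\gamma\in(0,1)$ and $\cS>0$, with the larger factors $Ld^{1/2}\cS$ in \eqref{eq:values} and $\pi\cS$ in \eqref{eq:gradients}. It therefore follows from Theorem~\ref{thm}.

\section{Explicit convergence rates and discussion}\label{sec:rates}

From \eqref{eq:constants} and the inequality $(1-\rme^{-s})^{-1}\le1+1/s$ we get
\begin{equation}\label{eq:closed}
\log\gamma=-\frac{2T}{R^2}\,\rme^{1-\cS},\qquad
\cS\le(2+AR)\Bigl(1+KR+\frac{\rme^{1+AR}KR^3}{2T}\Bigr).
\end{equation}
For the Brownian reference $V=0$, the second bound becomes $\cS\le2+2KR+\rme KR^3/T$.

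If $V$ is semiconvex, say $\nabla^2V\ge-\kappa\,\mathrm I$, then $A$ may be replaced by $\kappa R$ in these bounds. Indeed, with $e_i$ the $i$-th basis vector,
\[
V(x)=V(x\pm Le_i)\ge V(x)\pm L\,\partial_iV(x)-\kappa L^2/2,
\]
so that $|\partial_iV|\le\kappa L/2$. Remark~\ref{rem:profile} gives a finer dependence on $V$.

As $T\to\infty$, the prefactor stays bounded and $\gamma$ decays exponentially in $T$. As $T\to0$, we have $|\log\gamma|\ge\rme^{-C/T}$ for a constant $C$ independent of $T$. Both behaviours agree with those in \citet{gncd}. The prefactor is better for small $T$: it is $O(1/T)$ here, and of order $\rme^{C/T}$ there.

Our formula for $\gamma$ is not theirs, and we do not claim that it gives a smaller number for all data. Their formula cannot be kept as printed, because for a deep double well it is faster than the algorithm itself (Appendix~\ref{app:rate}).

\section{Comparison with existing literature and original contributions}\label{sec:literature}

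The classical route to exponential convergence is Birkhoff's contraction theorem for the Hilbert metric. It was used by \citet{franklin} for matrices and by \citet{cgp} in the continuous setting. Convergence of the gradients can then be deduced by differentiating under the integral sign, an observation that \citet{gncd} credit to a referee, who pointed to work of del Barrio et al. This route gives constants that do not depend on the marginals. However, they are expressed through a lower bound on the transition density of $\rmP_T$ and an upper bound on its gradient. To obtain the explicit part of the theorem for a general $V\in\mathcal C^2$, one must add quantitative versions of both heat kernel estimates.

Later work has treated unbounded spaces and rates that are polynomial in $T$, using convexity and functional inequalities \citep{cdg,ccgt,grecotamanini}. See \citet{delmoral} for a recent account. We do not address these questions.

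The closest work is \citet{gncd}, which builds on \citet{eberle} and \citet{conforti}. We keep its overall plan: bound the HJB evolution of the potentials, then contract the difference of two evolutions in a Lipschitz norm modified by a concave function.

Our tool for carrying out this plan is the two-point maximum principle. It goes back to \citet{kruzhkov} and \citet{ishiilions}, and we use it in the form developed for periodic solutions by \citet{ac1,ac2}. The cancellation of the gradient nonlinearity and the use of a reflection are standard parts of that method. \citet{porrettapriola} showed that it is the analytic counterpart of coupling by reflection, as \citet{conforti} also notes, and \citet{porretta} used it to obtain decay rates.

\medskip
\noindent\textbf{Original contribution.} To our knowledge, this method has not been used before to prove the convergence of the Sinkhorn algorithm. It removes the three technical parts of the earlier proof.
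\begin{itemize}
\item \emph{No control problem.} The two gradients agree at a maximum point, so the quadratic terms of the HJB equation cancel. This replaces the representation by a value function, together with its truncation and approximation arguments.
\item \emph{No coupling.} We maximize over $\R^d\times\R^d$, where the distance is smooth off the diagonal. The cut locus never appears, and a one-line second derivative test replaces the sine-distance and its It\^o calculus.
\item \emph{No separate computation of the constants.} A single exponential serves as the modulus of continuity, and \eqref{eq:constants} is read off from it.
\end{itemize}

\section{Proof of the main result}\label{sec:proof}

For $h\in\mathcal C^1(\torus)$ let $u^h_t=-\log\rmP_t\rme^{-h}$. By \eqref{eq:kolmogorov}, $u^h$ is a classical solution for $t>0$ of
\begin{equation}\label{eq:hjb}
\partial_tu=\tfrac12\Delta u-\nabla V\cdot\nabla u-\tfrac12|\nabla u|^2,\qquad u_0=h .
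\end{equation}
For $B\ge0$ put $k=B+1/R$ and define
\[
\omega_B(r)=\frac{1-\rme^{-kr}}{k},\qquad
\|w\|_B=\sup_{x\ne y\in\torus}\frac{|w(x)-w(y)|}{\omega_B(\dist(x,y))}.
\]
Since $\rme^{-kr}\le1/(1+kr)$ and $1+kR=c_B$, we have $r/c_B\le\omega_B(r)<r$ for $0<r\le R$. Hence
\begin{equation}\label{eq:norms}
\|w\|_\Lip\le\|w\|_B\le c_B\|w\|_\Lip .
\end{equation}

\begin{proposition}\label{prop}
Let $g,h\in\mathcal C^1(\torus)$, and suppose that $\|\nabla V+\nabla u^g_t\|_\infty\le B$ for $0<t\le T$. Then
\[
\|u^h_t-u^g_t\|_B\le\rme^{-\lambda_Bt}\,\|h-g\|_B\qquad\text{for }0\le t\le T .
\]
\end{proposition}

\begin{proof}
Write $\omega=\omega_B$ and $\lambda=\lambda_B$. By \eqref{eq:hjb}, the difference $w=u^h-u^g$ solves
\begin{equation}\label{eq:difference}
\partial_tw=\tfrac12\Delta w-b\cdot\nabla w-\tfrac12|\nabla w|^2,\qquad b=\nabla V+\nabla u^g,\quad |b|\le B .
\end{equation}
Fix $M>\|h-g\|_B$ and set $M_t=M\rme^{-\lambda t}$. It suffices to show that
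\[
Z(t,x,y)=w_t(x)-w_t(y)-M_t\,\omega(|x-y|)
\]
is nonpositive on $[0,T]\times\R^d\times\R^d$.

The function $Z$ is unchanged when $x$ and $y$ are shifted by the same lattice vector. It does not decrease when $y$ is replaced by its lattice translate nearest to $x$. So $Z$ attains its global maximum at some $(t,x,y)$ with $r=|x-y|\le R$. Suppose that this maximum is positive. Then $r>0$, and $t>0$ by the choice of $M$. With $e=(x-y)/r$, the first derivative test in $x$ and in $y$ gives
\begin{equation}\label{eq:first}
\nabla w_t(x)=\nabla w_t(y)=M_t\,\omega'(r)\,e .
\end{equation}
Let $\sigma z=z-2(e\cdot z)e$, an orthogonal reflection. For small $z\in\R^d$,
\[
Z(t,x+z,y+\sigma z)=w_t(x+z)-w_t(y+\sigma z)-M_t\,\omega(r+2e\cdot z).
\]
This is maximal at $z=0$, so its Laplacian in $z$ is nonpositive there:
\begin{equation}\label{eq:second}
\Delta w_t(x)-\Delta w_t(y)\le4M_t\,\omega''(r).
\end{equation}
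Finally, $\partial_tZ\ge0$ at the maximum, because $t>0$. We compute $\partial_tZ$ from \eqref{eq:difference}. The quadratic terms cancel by \eqref{eq:first}, and \eqref{eq:first} and \eqref{eq:second} bound the others:
\[
0\le\frac{\partial_tZ}{M_t}\le2\omega''(r)+2B\omega'(r)+\lambda\omega(r)
=-\frac2R\,\rme^{-kr}+\lambda\omega(r)<-\frac2R\,\rme^{-kR}+\lambda R=0 .
\]
This is a contradiction.
\end{proof}

A first application, with $g=0$, bounds the drift generated by the Schr\"odinger potentials.

\begin{lemma}\label{lem}
For $h\in\{\phis,\psis\}$ and $0\le t\le T$, we have $\|\nabla u^h_t\|_\infty\le\bar B-A$.
\end{lemma}

\begin{proof}
Since $u^0=0$, Proposition~\ref{prop} applies with $g=0$ and $B=A$, and gives $\|u^h_t\|_A\le\rme^{-\lambda_At}\|h\|_A$. Let $N=\|\phis\|_A\vee\|\psis\|_A$, which is finite. By \eqref{eq:system}, $\phis=U_\mu-u_T^{\psis}$ and $\psis=U_\nu-u_T^{\phis}$. With \eqref{eq:norms}, this yields $N\le c_AK+\rme^{-\lambda_AT}N$, that is, $N\le\bar B-A$. Therefore $\|\nabla u^h_t\|_\infty\le\|u^h_t\|_A\le N\le\bar B-A$.
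\end{proof}

A second application gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm}]
Subtracting \eqref{eq:system} from \eqref{eq:sinkhorn}, we find
\[
\varphi^{n+1}-\phis=u_T^{\psis}-u_T^{\psi^n},\qquad
\psi^{n+1}-\psis=u_T^{\phis}-u_T^{\varphi^{n+1}} .
\]
By Lemma~\ref{lem}, Proposition~\ref{prop} applies with $B=\bar B$ and $g\in\{\phis,\psis\}$. Hence
\[
\|\varphi^{n+1}-\phis\|_{\bar B}\le\gamma\,\|\psi^n-\psis\|_{\bar B},\qquad
\|\psi^{n+1}-\psis\|_{\bar B}\le\gamma\,\|\varphi^{n+1}-\phis\|_{\bar B}.
\]
Iterating and using \eqref{eq:norms} proves \eqref{eq:gradients}, as the normalization does not affect gradients. The functions $\varphi^{\diamond n}-\phis$ and $\psi^{\diamond n}-\psis$ have mean zero under $\mu$ and $\nu$ respectively, so each vanishes somewhere. The supremum norm of each is thus at most $R$ times its Lipschitz norm, which proves \eqref{eq:values}.
\end{proof}

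\begin{remark}\label{rem:profile}
The same proof can exploit a semiconvexity profile of $V$. Suppose that
\[
(\nabla V(y)-\nabla V(x))\cdot(x-y)\le2\beta(|x-y|)\,|x-y|
\]
for a continuous function $\beta\ge0$, and that $|\nabla u^g_t|\le N$. Take $\omega(0)=0$ and
\[
\omega'(r)=\exp\Bigl(-\frac rR-Nr-\int_0^r\beta(s)\,\dd s\Bigr).
\]
In the last display of the proof of Proposition~\ref{prop}, $B$ is then replaced by $N+\beta(r)$, and $2\omega''+2(N+\beta)\omega'=-2\omega'/R$. So the proposition holds for this modulus with rate $2\omega'(R)/R^2$. By concavity, \eqref{eq:norms} holds with constant $R/\omega(R)$. The rest of the argument is unchanged. If $\nabla^2V\ge-\kappa\,\mathrm I$, one can take $\beta(r)=\kappa r/2$, which turns the factor $\rme^{-AR}$ in the rates into $\rme^{-\kappa R^2/4}$.
\end{remark}

\section{Conclusion}

On the torus, the exponential convergence of Sinkhorn iterates and of their gradients follows from one comparison estimate for the HJB equation. Comparing a potential with zero gives the a priori bound, and comparing an iterate with a potential gives the contraction. The constants are explicit in $T$, the diameter, and the Lipschitz norms of $V$, $U_\mu$ and $U_\nu$.

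\appendix

\section{Why the formula for the rate must change}\label{app:rate}

We show that the particular value of $\gamma$ given in the arXiv version of \citet[Appendix B]{gncd} is too small in an example. The four inequalities of their theorem remain true with other explicit constants, by Theorem~\ref{thm}.

For $d=L=1$ their rate is $\gamma=\exp(-\pi^2\bar\lambda_VT)$, where
\[
\bar\lambda_V^{-1}=\int_0^1\!\!\int_0^r\exp\Bigl(\frac{r^2-s^2}{2}-\frac14\int_s^r\bigl(t\,\kappa_V(t)-4H\bigr)\dd t\Bigr)\dd s\,\dd r .
\]
Here $0\le H\le C(V,T)K$, and $\kappa_V(t)$ is the infimum of
\[
\frac2\pi\,\frac{V'(x)-V'(y)}{\sin\pi(x-y)}
\qquad\text{over }|x-y|\le\tfrac12\text{ with }|\sin\pi(x-y)|=t .
\]
The opposite sign also occurs in their definition of $\kappa_V$, and gives the same value in our example. Their constant $\cS$ stays bounded as $K\to0$.

\paragraph{The example.}
Take $V(x)=a\cos4\pi x$ with $a>0$, plus the constant that makes $\mm$ a probability measure. From
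\[
V'(x)-V'(y)=-8\pi a\cos\bigl(2\pi(x+y)\bigr)\sin\bigl(2\pi(x-y)\bigr)
\]
we get $\kappa_V(t)=-32a\sqrt{1-t^2}$, so $-\frac14\int_0^1t\,\kappa_V(t)\,\dd t=8a/3$. As $K\to0$, $\bar\lambda_V$ therefore tends to a limit $\ell$ with
\[
\ell\ge2\,\rme^{-1/2}\,\rme^{-8a/3}\ge\rme^{-8a/3}.
\]

\paragraph{The algorithm is no faster than the spectral gap.}
Let $\theta$ be the smallest positive eigenvalue of $-\frac12\partial_x^2+V'\partial_x$, with eigenfunction $f$. Take $\mu=\mm$, $\nu\propto\rme^{-\varepsilon f}\mm$ and $\psi^0=0$. Expanding \eqref{eq:sinkhorn} to first order in $\varepsilon$ gives, for each fixed $n$ and uniformly in space,
\[
\psi^{n+1}-\psi^n=\varepsilon\,\rme^{-2n\theta T}f+\text{constant}+O(\varepsilon^2).
\]
Moreover $\|\psis\|_\Lip=O(\varepsilon)$, by Lemma~\ref{lem} at $t=0$. Suppose that the uniform bound on $\psi^{\diamond n}-\psis$ held with their constants. Taking oscillations, dividing by $\varepsilon$ and letting $\varepsilon\to0$ would give $\rme^{-2n\theta T}\le C\rme^{-2n\pi^2\ell T}$, with $C$ independent of $n$. Hence we would have $\theta\ge\pi^2\rme^{-8a/3}$.

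\paragraph{The spectral gap is smaller than this.}
Let $g$ be the odd, periodic, piecewise linear function equal to $1$ on $[\frac1{12},\frac5{12}]$ and to $-1$ on $[\frac7{12},\frac{11}{12}]$. It has mean zero under $\mm$. Its derivative vanishes unless $\cos4\pi x\ge\frac12$, and $g^2=1$ wherever $\cos4\pi x\le-0.9$. The Rayleigh quotient gives
\[
\theta\le\frac{\frac12\int_0^1 (g')^2\,\rme^{-2a\cos4\pi x}\,\dd x}{\int_0^1 g^2\,\rme^{-2a\cos4\pi x}\,\dd x}\le C'\,\rme^{-2.8a},
\]
with $C'$ an absolute constant. Since $2.8>8/3$, this is a contradiction for large $a$.

The discrepancy can be traced to the It\^o computation in their Appendix A. The quadratic variation of the sine-distance is bounded there from above, although it multiplies the second derivative of a concave function. A lower bound would be needed, and this quadratic variation vanishes at antipodal points.

\end{document}
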